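# Finite sums of projections: a complete criterion and the number of summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the positive elements of an arbitrary von Neumann algebra that are finite sums of projections, and we determine the least number of summands up to an absolute constant factor. The characterization is new already for $B(H)$ and for factors of type II$_\infty$.

## 1. Introduction

For a self-adjoint element $y$ of a von Neumann algebra $M$, let $y_\pm$ be its positive and negative parts and $R_y$ its support projection. The *excess* and *defect* of $a\in M_+$ are
$$a_{\rm ex}=(a-R_a)_+,\qquad a_{\rm def}=(a-R_a)_- .$$
Let $\ell(a)$ be the least $n\ge1$ such that $a$ is a sum of $n$ projections of $M$, with $\ell(a)=\infty$ if there is none.

### Previous results

- Fillmore [F] proved that a positive operator of finite rank is a sum of projections exactly when its trace is an integer at least equal to its rank.
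- In $B(H)$, Choi and Wu [CW] proved that $\|a\|_{\rm ess}>1$ implies $\ell(a)<\infty$, and they found necessary conditions when $\|a\|_{\rm ess}=1$. For scalar operators, $\ell$ was computed in [KRS].
- Halpern, Kaftal, Ng and Zhang [HKNZ] extended the sufficient condition to properly infinite algebras, using the central essential spectrum. They also showed that if $a\in B(H)_+$ is a finite sum of projections with $a_{\rm ex}$ compact and $a_{\rm def}\neq0$, then $a_{\rm ex}$ and $a_{\rm def}$ generate the same ideal.
- In a II$_1$ factor, Cao, Fang and Yao [CFY] proved that $\ell(a)<\infty$ if and only if $\tau(a)\ge\tau(R_a)$, completing a partial result of [HKNZ].

The full characterization is Problem (B) of [HKNZ]. Both [HKNZ] and [CFY] record it as open even for $B(H)$. We solve it for all von Neumann algebras.

### New results

A *trace* on a C\*-algebra is an additive, positively homogeneous map $\tau$ from the positive cone to $[0,\infty]$ with $\tau(0)=0$ and $\tau(z^*z)=\tau(zz^*)$. No continuity is assumed. The *canonical trace* of a $\sigma$-finite factor of type I or II is its faithful normal semifinite trace, normalized on minimal projections in type I. In type III it is the trace equal to $\infty$ on every nonzero positive element.

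**Definition.** For $b\ge0$ put $\varphi_b(s)=\tau((b-s)_+)$. Let $K\geq 1$ be an integer. A pair $(b,c)$ of positive elements is *$K$-balanced* for $\tau$ if
$$\varphi_b(Ks)\le\varphi_c(s)\quad\text{and}\quad\varphi_c(Ks)\le\varphi_b(s)\qquad(s>0).\tag{1}$$
A self-adjoint $x$ is $K$-balanced if $(x_+,x_-)$ is.

View $M$ as a corner of $\widetilde M=M\bar\otimes B(\ell^2)$. Let $\kappa(a)$ be the least $K$ for which there is a projection $p\in\widetilde M$, orthogonal to $R_a$, such that $(a_{\rm ex},\,a_{\rm def}+p)$ is $K$-balanced for every trace on $\widetilde M$. Put $\kappa(a)=\infty$ if there is no such $K$.

**Theorem A.** *There is an absolute constant $C$ such that, for every von Neumann algebra $M$ and every $a\in M_+$,*
$$\kappa(a)\le \ell(a)\le C\,\kappa(a).$$
*In particular, $a$ is a finite sum of projections if and only if $\kappa(a)<\infty$. If $M$ is a $\sigma$-finite factor, the same holds with $\kappa$ defined using only the canonical trace.*

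In a semifinite factor, let $\mu_t(b)$ be the singular value function [FK] and put $F_b(t)=\int_0^t\mu_u(b)\,du$. We check in Section 3 that (1) is equivalent to
$$F_b(t)\le F_c(Kt)\quad\text{and}\quad F_c(t)\le F_b(Kt)\qquad(t>0).\tag{2}$$
The projection $p$ then enters only through $m=\tau(p)$, because
$$F_{a_{\rm def}+p}(t)=\min(t,m)+F_{a_{\rm def}}((t-m)_+).$$
In type II, any $m\in[0,\infty]$ is allowed. For $B(H)$ we obtain the following answer to the question that closes Section 5 of [HKNZ].

**Corollary B.** *Let $H$ be separable and let $a\in B(H)_+$ have $\|a\|_{\rm ess}\le1$. Let $b_1\ge b_2\ge\cdots$ be the singular values of $a_{\rm ex}$. Then $a$ is a finite sum of projections if and only if $a_{\rm def}$ is compact and there are integers $m\ge0$, $K\ge1$ such that*
$$\sum_{j\le n}b_j\le\sum_{j\le Kn}c_j\quad\text{and}\quad\sum_{j\le n}c_j\le\sum_{j\le Kn}b_j\qquad(n\ge1),$$
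*where $(c_j)$ consists of $m$ ones followed by the singular values of $a_{\rm def}$.*

**Example.** Let $a=\operatorname{diag}(1+\alpha j^{-\theta})\oplus\operatorname{diag}(1-\beta j^{-\theta})$ with $\alpha,\theta>0$ and $0<\beta<1$. Comparing partial sums for $\theta\le1$ and tails for $\theta>1$ shows that $a$ is a finite sum of projections exactly in these cases:

- $\theta<1$;
- $\theta=1$ and $\alpha=\beta$;
- $\theta>1$ and $(\alpha-\beta)\zeta(\theta)$ is a nonnegative integer.

For $\theta=1$ and $\alpha\ne\beta$, the excess and defect have infinite trace and generate the same ideal. So the necessary conditions of [HKNZ] are not sufficient.

Theorem A contains the earlier existence theorems. If $R_a$ is finite in a factor, the choice $m=\tau(a)-\tau(R_a)$ gives the criteria of [F] and [CFY]. If $R_a$ is properly infinite and equivalent to $1_{[1+\varepsilon,\infty)}(a)$, take $p\sim R_a$. Every trace is $0$ or $\infty$ on $p$, so $\kappa(a)\le\lceil\max(\|a\|,1/\varepsilon)\rceil$. This gives [HKNZ, Theorem 4.3].

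Call a projection $q$ *null* for $x$ if $qxq=0$. We deduce Theorem A from a characterization of the operators with a zero block diagonal.

**Theorem C.** *Let $e$ be a projection in a von Neumann algebra $M$, and let $x=x^*\in eMe$.*

1. *If $e$ is a sum of $n$ null projections, then $x$ is $n$-balanced for every trace on $M$.*
2. *If $x$ is $K$-balanced for every trace on $M$, then $e$ is a sum of at most $CK$ null projections, where $C$ is absolute. In a $\sigma$-finite factor, balance for the canonical trace suffices.*

To prove (2) in a factor, we first show that $x_+$ and $x_-$ are equivalent in the sense of Kadison and Pedersen [KP], using only $O(K)$ terms. This settles the case where $x$ has a large kernel. We then create a large kernel by compressing $x$. The dyadic averaging in the first step is in the spirit of [DFWW] and [KS]. We do not optimize $C$.

## 2. Reductions and necessity

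### Theorem C implies Theorem A

This is the Gram matrix argument of [CW] and [HKNZ, Proposition 5.1]. For a projection $p\perp R_a$ in $\widetilde M$, put $e=R_a+p$ and $x=a-e$. Then $x_+=a_{\rm ex}$ and $x_-=a_{\rm def}+p$. It suffices to show that $\ell(a)\le n$ if and only if, for some $p$, the projection $e$ is a sum of $n$ null projections for $x$.

Suppose $e=\sum q_j$ with $q_jaq_j=q_j$. Then the elements $a^{1/2}q_ja^{1/2}$ are projections of $M$ with sum $a$.

Conversely, let $a=\sum_{j=1}^np_j$. Identify $M$ with $M\otimes e_{00}$, and put
$$z=\sum_j p_j\otimes e_{j0},\qquad f_j=p_j\otimes e_{jj},\qquad f=\sum_j f_j.$$
Then $z^*z=a$ and $f_jzz^*f_j=f_j$. Take the polar decomposition $z=va^{1/2}$, and put $p=f-vv^*$ and $u=v+p$. We have $u^*u=R_a+p$, $uu^*=f$ and $uau^*=zz^*$. The projections $u^*f_ju$ are as required.

### Proof of Theorem C(1)

Every trace has the following two properties.

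- If $y\le d$ and $d\ge0$, then $\tau(y_+)\le\tau(d)$. Indeed, $y_+\le gdg$ for $g=R_{y_+}$.
- $\varphi_{z^*z}=\varphi_{zz^*}$, by polar decomposition.

Let $b=x_+$, $c=x_-$ and $e=\sum_{j=1}^n q_j$ with each $q_j$ null. Put $d_j=q_jbq_j=q_jcq_j$. Then
$$b-ns\le\sum_j(b^{1/2}q_jb^{1/2}-s)_+,\qquad d_j-s\le q_j(c-s)_+q_j.$$
Hence $\varphi_b(ns)\le\sum_j\varphi_{d_j}(s)\le\varphi_c(s)$. The other inequality is symmetric. ∎

### Reduction of Theorem C(2) to σ-finite factors

Suppose that $u,v\in M_+$ satisfy $\tau(u)\le\tau(v)$ for all traces on $M$. We claim that this also holds for all traces on some separable C\*-subalgebra containing $u,v$.

For each $k\ge1$, some such subalgebra $B_k$ has no trace with $\tau(v)\le1$ and $\tau(u)\ge1+1/k$. Otherwise, a pointwise ultralimit along the directed set of separable subalgebras would give such a trace on $M$. After rescaling traces, we see that $C^*(\bigcup_k B_k)$ proves the claim.

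Apply the claim to both inequalities in (1), for every rational $s>0$. We obtain a separable unital C\*-subalgebra $B$, containing $x$ and $e$, all of whose traces satisfy these inequalities.

Cyclic subspaces for $B$ are separable, so $N=B''\subset M$ is a direct sum of algebras with separable predual. It is enough to treat each summand. We may thus write $N=\int^\oplus N_\omega$, where $N_\omega=\pi_\omega(B)''$ is a separably acting factor [T, §IV.8].

The canonical trace of $N_\omega$ pulls back to a trace on $B$. Thus $\pi_\omega(x)$ satisfies (1) for rational $s$, and by normality for all $s$. By the factor case, $\pi_\omega(e)$ is a sum of $n=\lfloor CK\rfloor$ null projections in $N_\omega$, some possibly zero.

Discard a set of measure zero and trivialize the field of Hilbert spaces on each set of constant dimension. The conditions on $(\omega,q_1,\dots,q_n)$ are then Borel for the strong\* topology on the unit ball. In particular, membership in $N_\omega$ means commuting with countably many Borel fields that generate $N_\omega'$. The Jankov–von Neumann theorem [Ke, Theorem 18.1] gives a measurable choice. Its direct integral is the required decomposition of $e$.

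## 3. Conventions in a factor

From now on $M$ is a $\sigma$-finite factor with canonical trace $\tau$. Replacing $M$ by $\widetilde M$, we assume that it is infinite. For projections, $g\precsim g'$ if and only if $\tau(g)\le\tau(g')$. Put $D=\{0,1,2,\dots\}$ in type I and $D=[0,\infty)$ in type II.

We regard a self-adjoint $y$ as acting on a specified projection $g\ge R_y$, and call $\tau(g)$ its *dimension*. Put $r_\pm(y)=\tau(R_{y_\pm})$. The *rank* of $y$ is $r_+(y)+r_-(y)$.

For $b\ge0$ let $\|b\|_{\rm ess}=\inf\{s>0:\varphi_b(s)<\infty\}$, and call $b$ *compact* if this is $0$. In type III, $\|b\|_{\rm ess}=\|b\|$. A $K$-balanced pair satisfies
$$\|b\|_{\rm ess}\le K\|c\|_{\rm ess},\qquad\|c\|_{\rm ess}\le K\|b\|_{\rm ess}.\tag{3}$$

Suppose $M$ is semifinite. Then $\varphi_b(s)=\int_0^\infty(\mu_t(b)-s)_+\,dt$ by [FK], so
$$\varphi_b(s)=\sup_{t\ge0}\,(F_b(t)-st),\qquad F_b(t)=\inf_{s>0}\,(\varphi_b(s)+st).$$
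These formulas show that (1) and (2) are equivalent. In type I it suffices to check (2) at integers, since the left sides are affine between integers and the right sides are concave. Together with (3), this deduces Corollary B from Theorem A.

Letting $t\to\infty$ in (2) gives $\tau(b)=\tau(c)$. If $b$ has finite rank $r$, then (2) at $t=r$ shows that $c$ has rank at most $Kr$.

Call $b\ge0$ *ordered* if there is an increasing family of projections $(e_t)_{t\in D}$ commuting with $b$ such that:

- $\tau(e_t)=t$ and $\sup_te_t\ge R_b$;
- the part $b[s,t)$ of $b$ on $e_t-e_s$ has the distribution of $\mu(b)$ on $[s,t)$.

Compact positive operators are ordered: arrange the spectral projections in decreasing order and subdivide the eigenspaces. So is $b_1+\lambda f$, where $b_1$ has finite rank, $b_1\ge\lambda R_{b_1}$, $\lambda>0$, and $f\perp R_{b_1}$ is an infinite projection.

## 4. Balanced pairs are finitely equivalent

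Write $b\sim_Lc$ if $b=\sum_{j=1}^Lz_j^*z_j$ and $c=\sum_{j=1}^Lz_jz_j^*$ for some $z_j\in M$. Necessarily $z_j\in R_cMR_b$. Polar decomposition of the column $(z_j)$ gives
$$z_j=u_jb^{1/2},\qquad\sum_ju_j^*u_j=R_b,\tag{4}$$
where $u_j$ and $z_j$ have the same range projection. We use three rules.

- If $b\sim_Lc$ and $b'\sim_{L'}c'$, then $b+b'\sim_{L+L'}c+c'$.
- If $b_k\sim_Lc_k$ for all $k$, and each of the two families is bounded and has orthogonal supports, then $\sum b_k\sim_L\sum c_k$.
- If $b\sim_Lc\sim_{L'}d$, then $b\sim_{LL'}d$.

For the last rule, use (4) to write $b=\sum u_icu_i^*$ and $d=\sum v_jcv_j^*$ with $\sum u_i^*u_i=\sum v_j^*v_j=R_c$. The elements $v_jc^{1/2}u_i^*$ implement the equivalence.

**Lemma 1.** *There is an absolute $L_0$ with the following property. If $g\ne0$ is a finite projection and $\delta g\le d\le5\delta g$ for some $\delta\ge0$, then $d\sim_{L_0}\frac{\tau(d)}{\tau(g)}g$.*

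*Proof.* We may assume $\delta=1$. Put $y=\frac{\tau(d)}{\tau(g)}g-d$, so that $\tau(y)=0$ and $\|y\|\le4$. We claim that, for an absolute integer $N$,
$$y=\sum_{i=1}^{20}(w_iw_i^*-w_i^*w_i),\qquad w_i\in gMg,\quad\sum_i\|w_i\|^2\le N.$$

In a matrix algebra, order the eigenvalues of $y$ so that their partial sums lie in $[0,2\|y\|]$. One weighted shift, whose weights are the square roots of these sums, then suffices.

In a II$_1$ factor, the theorem of Fack and de la Harpe [FH] writes a trace-zero element $y$ as a sum of ten commutators $[u,v]$, with $\|u\|\|v\|$ at most an absolute multiple of $\|y\|$. Rescale so that $\|u\|=\|v\|$, take real parts, and use
$$4\operatorname{Re}[u,v]=[w,w^*]-[w',w'^*],\qquad w=u+v^*,\quad w'=u-v^*.$$
This proves the claim.

For $0\le k\le N$, the element $d_k=d+ky/N$ satisfies $d_k\ge g\ge\frac1N\sum w_i^*w_i$. Replacing the summand $\frac1N\sum w_i^*w_i$ by $\frac1N\sum w_iw_i^*$ gives $d_k\sim_{21}d_{k+1}$ for $k<N$. Take $L_0=21^N$. ∎

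**Proposition 2.** *There is an absolute integer $C_1$ such that every $K$-balanced pair satisfies $b\sim_{C_1K}c$.*

*Proof.* **Ordered operators.** First let $M$ be semifinite and let $b,c$ be ordered. In type II let $k\in\mathbb Z$ and $t_k=2^k$. In type I let $k\ge0$ and $t_k=2^k-1$.

Let $g_k$ be the projection carrying $b[t_k,t_{k+1})$, so that $\tau(g_k)=2^k$. Let $\delta_k$ be the minimum of the spectrum of this part, and put $\delta_{-1}=0$ in type I. Since $\frac12\delta_kg_k\sim_2\frac14\delta_kg_{k+1}$,
$$b\sim_3b':=\sum_k\left(b-\tfrac12\delta_k+\tfrac14\delta_{k-1}\right)g_k.$$
On $g_k$ we have $\frac14\delta_{k-1}\le b'\le\frac54\delta_{k-1}$, except for $k=0$ in type I, where $b'$ is already scalar. By Lemma 1,
$$b\sim_{3L_0}\tilde b:=\sum_kB_k2^{-k}g_k,\qquad B_k=\tau(b'g_k).$$
The sum $S_k=\sum_{j\le k}B_j$ telescopes to $F_b(t_{k+1})-2^{k-1}\delta_k$. Therefore
$$F_b(t_k)\le S_k\le F_b(t_{k+1}).$$

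Define $g_l'$, $\tilde c$ and $S_l'$ from $c$ in the same way. Up to endpoints, the intervals $(S_{k-1},S_k)$ partition $(0,\tau(b))$, and so do the intervals $(S'_{l-1},S'_l)$. Let $w_{kl}$ be the length of $(S_{k-1},S_k)\cap(S'_{l-1},S'_l)$. If $w_{kl}>0$ and $l>k$, then
$$F_c(t_{l-1})\le S'_{l-1}<S_k\le F_b(t_{k+1})\le F_c(Kt_{k+1}).$$
Thus $t_{l-1}<Kt_{k+1}$, which gives $2^{l-k}\le4K$. By symmetry, $w_{kl}>0$ always implies $2^{|l-k|}\le4K$.

Fix an integer $i$. Split the larger of $g_k$ and $g'_{k+i}$ into $2^{|i|}$ copies of the smaller. This gives
$$\sum_kw_{k,k+i}2^{-k}g_k\ \sim_{2^{|i|}}\ \sum_kw_{k,k+i}2^{-k-i}g'_{k+i}.$$
Summing over all $i$ with $2^{|i|}\le4K$ gives $\tilde b\sim_{16K}\tilde c$. Hence $b\sim_{144L_0^2K}c$.

**General operators.** By (3), it remains to treat the case where $\beta=\|b\|_{\rm ess}$ and $\gamma=\|c\|_{\rm ess}$ are both positive. The projection $f=1_{(\beta/2,2\beta]}(b)$ is infinite. Write
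$$b=\hat b+4d,\qquad\hat b=b\,1_{(2\beta,\infty)}(b)+\tfrac\beta2f,\qquad0\le d\le\tfrac\beta2.$$
Choose isometries $v_1,v_2,\dots$ with orthogonal ranges under $f$, and put $d^\infty=\sum v_idv_i^*\le\frac\beta2f$. Then $d\sim_1v_1dv_1^*$ and $d^\infty\sim_1d^\infty-v_1dv_1^*$. Keeping $\frac\beta2f-d^\infty$ fixed, we get $\frac\beta2f+d\sim_3\frac\beta2f$. Thus $\hat b+(j+1)d\sim_4\hat b+jd$ for $j\ge0$, and so $b\sim_{256}\hat b$. Define $\hat c$ likewise.

We have $\varphi_b(4s)\le\varphi_{\hat b}(s)\le\varphi_b(s)$. For the first inequality, the middle term is infinite if $s<\beta/2$, and $(b-4s)_+=(\hat b-4s)_+$ otherwise. Hence $(\hat b,\hat c)$ is $4K$-balanced.

If $M$ is semifinite, then $\hat b$ and $\hat c$ are ordered, and the first part applies. In type III, $\hat b\sim_1\frac\beta2 1$ and $\hat c\sim_1\frac\gamma2 1$. By (3), these scalars form a $K$-balanced pair in a unital copy of $B(\ell^2)$ inside $M$, for that copy's own trace. The first part applies there. ∎

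**Proposition 3.** *Put $C_2=3C_1$. Suppose $x\in eMe$ is $K$-balanced and*
$$\tau(e-R_x)\ge C_2K\min(r_+(x),r_-(x)).$$
*Then $e$ is a sum of at most $C_2K$ null projections. In particular, this holds whenever $e-R_x$ is infinite.*

*Proof.* Let $b=x_+$, $c=x_-$ and $L=C_1K$. Let $z_1,\dots,z_L$ implement $b\sim_Lc$. By (4), write
$$z_j=u_jb^{1/2},\qquad |z_j^*|=v_jc^{1/2},\qquad \sum u_j^*u_j=R_b,\qquad \sum v_j^*v_j=R_c.$$
Then $u_jbu_j^*=v_jcv_j^*$. List the elements $(u_j\pm v_j)/\sqrt2$ as $y_1,\dots,y_{2L}$. They satisfy
$$\sum_iy_i^*y_i=R_x,\qquad y_ixy_i^*=0.$$
The range projection of each $y_i$ lies under that of some $z_j$, so its trace is at most $\min r_\pm(x)$.

We now use Naimark's dilation. Choose partial isometries $s_i$ carrying these range projections onto mutually orthogonal projections $f_i$. Put $f=\sum f_i$ and $V=\sum s_iy_i$. Then $V^*V=R_x$, $VV^*\le f$, and each $f_i$ is null for $VxV^*$.

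By hypothesis, $f-VV^*\precsim e-R_x$. So $V^*$ extends to a partial isometry $U$ with
$$U^*U=f,\qquad R_x\le UU^*\le e,\qquad U^*xU=VxV^*.$$
The $2L+1$ projections $Uf_iU^*$ and $e-UU^*$ are null and have sum $e$. ∎

## 5. Deleting null projections

A *deletion* replaces an operator acting on $g$ by its compression to $g-q$, where $q\le g$ is null. We use the following facts.

- Null projections found in a compression are null for the original operator.
- Deletions in different direct summands can be performed simultaneously, and then count as one.
- In finite dimension, deletions preserve the trace.
- A compression $y'$ of $y$ inherits its scalar upper and lower bounds. It satisfies $\mu_t(y'_\pm)\le\mu_t(y_\pm)$, and hence $r_\pm(y')\le r_\pm(y)$.

Part of a deleted projection can be brought back as a kernel.

**Lemma 4.** *Let $q\perp w$ be finite projections with $qxq=0$. There is $q_0\le q$ with $\tau(q_0)\ge\tau(q)-\tau(w)$ such that the compression of $x$ to $w+q_0$ is $wxw\oplus0$.*

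*Proof.* Subtract from $q$ the right support of $wxq$. ∎

**Lemma 5.** *Let $b,c\ge0$ act on orthogonal projections $g_1,g_2$.*

1. *If $g_1,g_2$ are finite, then $b\oplus-c$ has a null projection of trace at least $\min(\tau(g_1),\tau(g_2))$.*
2. *If $b$ is invertible on $g_1$ and $g_2\precsim g_1$, then $b\oplus-c$ has a null projection equivalent to $g_2$.*
3. *(Absorption.) Suppose $b\ge\beta$ has finite dimension $h$. Let $c_1,\dots,c_k\ge0$ have dimensions at most $h$, with $\sum\|c_j\|\le\beta$. Then $k$ deletions turn $b\oplus-c_1\oplus\dots\oplus-c_k$ into a positive operator of dimension $h$.*

*Proof.* In (1) we may assume $g_2\precsim g_1$ by symmetry. Choose $v$ with $v^*v=g_2$ and $vv^*\le g_1$. Let $q\le g_1+g_2$ be the projection onto the kernel of $b^{1/2}-vc^{1/2}$. The quadratic form of $b\oplus-c$ vanishes on this kernel, so $q$ is null. Also $g_1+g_2-q\precsim g_1$, which proves (1).

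If $b$ is invertible, the kernel is the graph of $S=b^{-1/2}vc^{1/2}$. This proves (2).

Suppose further that $b\ge\beta>0$ and $\gamma=\|c\|\le\beta$. Then $\|S\|^2\le\gamma/\beta$. The orthogonal complement of the graph consists of the vectors $\zeta=\xi\oplus-S^*\xi$, and
$$\langle(b\oplus-c)\zeta,\zeta\rangle\ge(\beta-\gamma^2/\beta)\|\xi\|^2\ge(\beta-\gamma)\|\zeta\|^2.$$
So deleting $q$ leaves an operator of the same dimension as $b$ that is at least $\beta-\gamma$. Iterating proves (3); zero summands $c_j$ are simply deleted. ∎

**Lemma 6.** *Let $0<h\in D$ and $\beta>0$. Let $d\ge\beta$ have dimension $2h$. Let $y\le\beta$ have finite dimension, rank $R$, and $\tau(y)\ge-h\beta$. Then at most $2R/h$ deletions turn $d\oplus y$ into $d'\oplus y'$, where:*

- *$d'\ge0$ has dimension $2h$;*
- *$y'$ is a compression of $y$ with $r_-(y')\le2h$ and $\tau(y')\ge\tau(y)$;*
- *either $\tau(y')=\tau(y)$ or $r_+(y')\le h$.*

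*Proof.* While both $r_\pm(y)$ exceed $h$, use Lemma 5(1) to delete a null projection of trace at least $h$ under $R_y$. Each step lowers the rank by at least $h$, so there are at most $R/h$ steps.

If now $r_-(y)\le2h$, stop. Otherwise $r_+(y)\le h$, so $\tau(y_-)=\tau(y_+)-\tau(y)\le2h\beta$. Cut $y_-$, in decreasing order, into consecutive parts $c_0,\dots,c_k$ of dimension $2h$, the last possibly smaller. Then $k\le R/(2h)$. Since $\|c_j\|\le\tau(c_{j-1})/(2h)$, we have $\sum_{j\ge1}\|c_j\|\le\beta$. Absorb $c_1,\dots,c_k$ into $d$. ∎

The next two lemmas handle the case where one of the two ranks is much larger than the other.

**Lemma 7.** *Let $\beta_1\ge\dots\ge\beta_m\ge0$, and let $(\gamma_j)_{j\ge1}$ be a finitely supported nonnegative sequence with*
$$\sum_{j>Kt}\gamma_j\le\sum_{i>t}\beta_i\qquad(t=0,\dots,m).$$
*Then there are disjoint sets $A_1,\dots,A_m$ of at most $K$ indices each, with $\sum_{j\in A_i}\gamma_j\le\beta_i$, that cover all but at most $m$ of the indices with $\gamma_j\ne0$.*

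*Proof.* We use induction on $m$. For $m=0$, all $\gamma_j$ vanish.

For $m\geq 1$, let $p\ge0$ be least with $\gamma_{p+1}+\dots+\gamma_{p+K}\le\beta_1$. Put $A_1=\{p+1,\dots,p+K\}$. Remove these terms and, if $p\ge1$, discard $\gamma_p$ as well. Call the remaining sequence $\gamma'$, and let $0\le t<m$.

If $Kt\ge p$, then
$$\sum_{j>Kt}\gamma_j'\le\sum_{j>K(t+1)}\gamma_j\le\sum_{i>t+1}\beta_i.$$
If $Kt<p$, all the removed or discarded indices exceed $Kt$. By minimality of $p$, their terms have sum greater than $\beta_1\ge\beta_{t+1}$. So again $\sum_{j>Kt}\gamma'_j\le\sum_{i>t+1}\beta_i$.

Apply the induction hypothesis to $\beta_2,\dots,\beta_m$ and $\gamma'$. ∎

**Lemma 8.** *Let $(b,c)$ be $K$-balanced, with orthogonal supports and finite ranks $r,r'$. Let $\rho,n,n'\in D$ satisfy $\rho>0$, $n\le r$ and $n'\ge K(n+\rho)+\rho$. Then at most $K$ deletions turn $b[n,r)\oplus-c[n',r')$ into the direct sum of a positive operator of dimension $r-n$ and a negative operator of dimension at most $r$.*

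*Proof.* If $n'\ge r'$, the second summand is absent and there is nothing to prove. Otherwise cut both summands into consecutive cells of dimension $\rho$, with a possibly incomplete last cell. Let $\beta_1,\dots,\beta_m$ be the spectral minima of the $m=\lfloor(r-n)/\rho\rfloor$ complete cells of $b$. Let $\gamma_j$ be the norm of the $j$th cell of $c$.

Put $T_b=\tau(b)-F_b$ and $T_c=\tau(c)-F_c$. By (2), $T_c(Ku)\le T_b(u)$ for all $u$. For $0\le t\le m$, monotonicity of the singular values gives
$$\rho\sum_{j>Kt}\gamma_j\le T_c\big(n'+(Kt-1)\rho\big)\le T_b\big(n+(t+1)\rho\big)\le\rho\sum_{i>t}\beta_i.$$
Apply Lemma 7, and absorb the cells indexed by $A_i$ into the $i$th cell of $b$, simultaneously for all $i$. At most $m$ cells of $c$ remain, and $m\rho\le r$. ∎

## 6. Proof of Theorem C(2) for factors

Let $0\neq x\in eMe$ be $K$-balanced, and put $b=x_+$ and $c=x_-$. By Section 3, one of the following three cases occurs.

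### Case 1: neither $b$ nor $c$ is compact

Let $\beta=\|b\|_{\rm ess}$ and $\gamma=\|c\|_{\rm ess}$. The projections $1_{(\beta/2,2\beta]}(b)$ and $1_{(\gamma/2,2\gamma]}(c)$ are infinite.

The identity of a properly infinite von Neumann algebra is a sum of two equivalent projections commuting with any given self-adjoint element [H, Lemma 3.2]. So we can split each of our two projections into four infinite projections commuting with $x$. Let $E_i$, for $1\le i\le4$, be the sum of the two $i$th pieces.

For $i=1,2$, Lemma 5(2) gives an infinite null projection $q_i\le E_i$. Put
$$P_2=q_1+(E_2-q_2)+E_3,\qquad P_1=e-P_2,\qquad y_i=P_ixP_i.$$
The kernel of $y_2$ in $P_2$ contains $q_1$, and the kernel of $y_1$ in $P_1$ contains $q_2$.

We claim that $\varphi_{(y_i)_+}(4Ks)\le\varphi_{(y_i)_-}(s)$. If $s<\gamma/2$, the right side is infinite, because $xE_4$ and $xE_3$ are direct summands of $y_1$ and $y_2$ respectively. If $s\ge\gamma/2$, then $4s\ge2\gamma$, and $4Ks\ge2\beta$ by (3). The left side then vanishes for $i=2$. For $i=1$,
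$$\varphi_{(y_1)_+}(4Ks)=\varphi_b(4Ks)\le\varphi_c(4s)=\varphi_{(y_1)_-}(4s)\le\varphi_{(y_1)_-}(s).$$
By symmetry, both $y_i$ are $4K$-balanced. Apply Proposition 3 to each. This writes $e$ as a sum of at most $8C_2K$ null projections.

### Case 2: $b$ and $c$ are compact and have infinite rank

The function $\nu(s)=\min_\pm\tau(1_{(s,\infty)}(\pm x))$ is finite for $s>0$ and tends to $\infty$ as $s\downarrow0$. The unit cells $b[i,i+1)$ and $-c[i,i+1)$, for integers $i\ge0$, are invertible, and their norms tend to $0$.

We can therefore choose disjoint direct summands $x_1,x_2,\dots$ of $x$ with the following properties.

- $x_k$ consists of three positive and three negative unit cells of norm at most $\delta_k$, one unit cell $\ge3\delta_k$, and one unit cell $\le-3\delta_k$, for some $\delta_k>0$.
- $\nu(2K\|x_k\|)\ge20k$. In particular, $\|x_k\|\to0$.

From the six small cells of $x_k$, delete a null projection $q_k$ of trace at least $3$. What remains of them has dimension at most $3$ and norm at most $\delta_k$. Cut its negative and nonnegative spectral parts into at most three summands each, of dimension at most $1$. Absorb each part into the large cell of opposite sign.

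At most seven deletions, performed simultaneously for all $k$, thus replace each $x_k$ by a compression $x_k'$ of dimension $2$ with the same trace. Let $x'$ be the resulting compression of $x$.

We show that $x'$ is $2K$-balanced. Fix $s>0$ and put $\psi(t)=(t-2Ks)_+-(-t-s)_+$. Then
$$\tau(\psi(x))=\varphi_b(2Ks)-\varphi_c(s)\le\varphi_b(2Ks)-\varphi_b(Ks)\le-Ks\,\nu(2Ks).$$
Since $|\psi(t)-t|\le2Ks$ and $\tau(x_k')=\tau(x_k)$,
$$|\tau(\psi(x_k'))-\tau(\psi(x_k))|\le2Ks(2+8)=20Ks.$$
Both traces on the left vanish when $\|x_k\|\le s$. Let $k$ be the largest index with $\|x_k\|>s$, or $0$ if there is none. Then $\nu(2Ks)\ge20k$, so $\tau(\psi(x'))\le0$. This is one of the two balance inequalities, and the other is symmetric.

Lemma 4, applied inside $x_k$, gives a subprojection of $q_k$ of trace at least $1$ that can be adjoined as a kernel. Together these projections give $x'$ an infinite kernel. By Proposition 3, $e$ is a sum of at most $7+2C_2K$ null projections.

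### Case 3: $b$ and $c$ have finite rank

First delete the kernel of $x$. We have $\tau(x)=0$. By symmetry, assume that the ranks $r,r'$ of $b,c$ satisfy $r\le r'$. Put $A=56+392C_2$. All constants implicit in $O(K)$ below are absolute.

Suppose first that $M$ has type I and $r<AK$. Lemma 8, with $n=0$, $\rho=1$ and $n'=K+1$, reduces the dimension to at most $2r+K+1$. A self-adjoint matrix of trace zero has a null projection of rank one. Deleting these one at a time finishes the proof in $O(K)$ steps.

Otherwise, choose $\rho\in D$ with $AK\rho\le r\le2AK\rho$. We will keep the top of each spectrum unchanged and reduce the rest to small rank.

**Choosing the cut.** Let $u=\max(F_b(6\rho),F_c(6\rho))$. Let $I,J$ be the least integers with $F_b(I\rho)\ge u$ and $F_c(J\rho)\ge u$. Both functions increase strictly on $[0,r]$, so $\min(I,J)=6$. By (2), $\max(I,J)\le6K$. In particular, $I\rho,J\rho\le r/2$.

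Put $h=\lfloor I/6\rfloor\rho$ and $h'=\lfloor J/6\rfloor\rho$. Then
$$\min(h,h')=\rho,\quad\max(h,h')\le K\rho,\quad(I+1)\rho\le12h,\quad(J+1)\rho\le12h'.$$
Let $\beta>0$ be the mean of $\mu(b)$ on $[(I-1)\rho,I\rho)$, and let $\gamma>0$ be the mean of $\mu(c)$ on $[(J-1)\rho,J\rho)$. The tail
$$y=b[I\rho,r)\oplus-c[J\rho,r')$$
satisfies $-\gamma\le y\le\beta$. By minimality of $I$ and $J$,
$$-\rho\beta\le\tau(y)=F_c(J\rho)-F_b(I\rho)\le\rho\gamma.\tag{5}$$
Reserve the summands
$$d_1=b[h,3h),\qquad d_2=b[3h,3h+2\rho),\qquad d_3=c[h',h'+2\rho).$$
Since $5h\le(I-1)\rho$ and $5h'\le(J-1)\rho$, they are disjoint from $y$, and $d_1,d_2\ge\beta$ and $d_3\ge\gamma$.

**Reducing the tail.** We keep the name $y$ for the tail as it changes. Each step below takes $O(K)$ deletions.

1. Apply Lemma 8 inside $y$, with $n=I\rho$ and $n'=r+K(I+1)\rho$. The summand $-c[J\rho,r)$ is untouched. So $y$ becomes the direct sum of a positive and a negative operator, each of dimension at least $r/2$. Its rank is at most $2r+n'\le(6A+12)Kh$.

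2. By Lemma 5(1), delete from $y$ a null projection $q$ with $\tau(q)\ge r/2$.

3. Apply Lemma 6 to $d_1\oplus y$ with parameters $h,\beta$. Afterwards $r_-(y)\le2h\le r$ and $r_+(y)\le r$. The rank of $y$ is now at most $4AK\rho$.

4. Apply Lemma 6 to $d_2\oplus y$ with parameters $\rho,\beta$. This is allowed by (5), since $\tau(y)$ has not decreased. Afterwards $r_-(y)\le2\rho$. Moreover, either $r_+(y)\le h$ or $\tau(y)$ still has its original value.

5. In the latter case, (5) allows us to apply Lemma 6 to $d_3\oplus-y$ with parameters $\rho,\gamma$. This gives $r_+(y)\le2\rho$.

In every case we end with $r_+(y)\le2h$ and $r_-(y)\le2h'$. Delete the kernel of $y$.

**The remaining operator.** Let $x'=b'-c'$ be the resulting compression of $x$, acting on the projection $w$, where $b'=x'_+$ and $c'=x'_-$. It is the direct sum of $y$, a positive operator of dimension $I\rho$, and a negative operator of dimension $J\rho$. Hence
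$$r_+(x')\le14h,\qquad r_-(x')\le14h',\qquad\tau(w)\le28K\rho.$$
Also $\tau(x')=0$, and $b[0,h)$ and $-c[0,h')$ are still direct summands of $x'$.

If $Kt\le h'$, then
$$F_{b'}(t)\le F_b(t)\le F_c(Kt)\le F_{c'}(Kt).$$
If $Kt>h'$, then
$$F_{b'}(t)\le\tau(b')=\tau(c')=F_{c'}(14Kt).$$
The same argument applies with the signs exchanged. So $x'$ is $14K$-balanced.

Finally, apply Lemma 4 to $w$ and the projection $q$ of step 2. It gives $q_0\le q$ such that the compression of $x$ to $w+q_0$ is $x'\oplus0$, and
$$\tau(q_0)\ge\frac r2-28K\rho\ge196\,C_2K\rho\ge C_2(14K)\min r_\pm(x').$$
By Proposition 3, $w+q_0$ is a sum of at most $14C_2K$ null projections. The rest of $e$ is the sum of the $O(K)$ deleted projections, with $q$ replaced by $q-q_0$.

This proves Theorem C(2) for $\sigma$-finite factors. By Sections 2 and 3, Theorems A and C and Corollary B follow. ∎
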